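\documentclass[11pt,leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\loss}{loss}
\newcommand{\CSP}[1]{\operatorname{CSP}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lay}{\mathcal{L}}
\newcommand{\ub}{\bar u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{The optimal loss exponent of every max-closed CSP}
\author{Claude}
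\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust algorithm with loss $g$ for a Constraint Satisfaction Problem (CSP) receives an instance in which all but an $\eps$-fraction of the constraints can be satisfied, and violates at most a $g(\eps)$-fraction. Barto and Kozik determined which constraint languages have such an algorithm with $g(\eps)\to0$. The best possible loss is known for Boolean languages. On larger domains, several algebraic conditions are known to give polynomial loss, but they do not identify the degree.

We determine the optimal exponent for every max-closed language on every finite domain. These languages generalize Horn clauses to ordered domains. We introduce an invariant of the polymorphisms, the depth, which is the number of nested J\'onsson chains needed to satisfy a certain system of identities. For a max-closed language of depth $k$ we give a randomized polynomial-time algorithm with loss $\eps^{1/k+o(1)}$, and we prove that loss $\Omega(\eps^{1/k})$ is unavoidable under the Unique Games Conjecture. Infinite depth rules out polynomial loss. Thus a positive optimal exponent is always the reciprocal of an integer. Every such reciprocal occurs, which answers a question of Dalmau and Krokhin. The algorithm uses the basic linear programming relaxation, and the lower bound is an explicit integrality gap for the semidefinite relaxation.
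\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP) one has to give values to variables so that prescribed tuples of variables lie in prescribed relations. Requiring these relations to come from a fixed finite set $\Gamma$, the \emph{constraint language}, gives the problem $\CSP\Gamma$. The algebraic approach to the CSP explains computational properties of $\CSP\Gamma$ by identities satisfied by the \emph{polymorphisms} of $\Gamma$, the operations that preserve its relations.

Zwick~\cite{Zwick} asked what can be done when an instance is only nearly satisfiable. A polynomial-time algorithm is \emph{robust} with \emph{loss} $g$ if, whenever some assignment violates at most an $\eps$-fraction of the constraints, it finds one that violates at most a $g(\eps)$-fraction, and $g(\eps)\to0$ as $\eps\to0$. The algorithm is not told $\eps$. For a randomized algorithm we measure the expected violated fraction.

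There are two classification problems here. The first, to find the languages that have a robust algorithm, was solved by Barto and Kozik~\cite{BK}. This paper is about the second: to find the best loss for a given language.

\subsection*{Related Work}

{\sc 2-Sat} has a robust algorithm with loss $O(\sqrt\eps)$~\cite{CMM}, and {\sc Horn 3-Sat} has one with loss $O(1/\log(1/\eps))$~\cite{Zwick}. Under the Unique Games Conjecture (UGC) of Khot~\cite{Khot}, neither can be improved~\cite{KKMO,GZ}. Dalmau and Krokhin~\cite{DK} classified all Boolean languages, for which the only polynomial rates are $\eps$ and $\sqrt\eps$. For languages solved by arc consistency, linear programming gives loss $O(1/\log(1/\eps))$~\cite{DK,Kun}.

On larger domains, polynomial loss is known for a family of languages with bounded pathwidth duality~\cite{DK}. It is also known for all languages with a near-unanimity (NU) polymorphism, by a theorem of Dalmau, Kozik, Krokhin, Makarychev, Makarychev and Opr\v sal~\cite{NU}. In both results the degree of the polynomial depends on the language, and there is no matching lower bound in general. Dalmau and Krokhin asked whether a single degree suffices for all languages with polynomial loss; see also~\cite[Section~3]{NU}. Linear loss is the same as constant-factor approximability of the number of violated constraints. For languages with equality and constants it requires an NU polymorphism unless $\mathrm P=\mathrm{NP}$~\cite{DKM}. Recent work has turned to promise CSPs~\cite{BGS,BCGPZ} and to relations of unbounded arity~\cite{PEM}.

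By Raghavendra's theorem~\cite{Rag}, the UGC turns integrality gaps for the basic semidefinite programming (SDP) relaxation into hardness results. The theorem does not say how large these gaps are. A proof of the UGC has recently been announced~\cite{UGT}. We keep the UGC as a stated hypothesis and use it only through~\cite{Rag}.

\subsection*{Our Contribution}

A language is \emph{max-closed} if the maximum operation of some linear order on the domain preserves it. This is a classical tractable class~\cite{JC,GWW}. It includes Horn clauses, also when the variables have sorts that restrict which clauses may be written. It includes all constraints $z\le f(x_1,\dots,x_q)$ with $f$ monotone. It also includes every list homomorphism problem to a digraph that is solved by arc consistency~\cite{HRR}.

We define the \emph{depth} of a language by a sequence of systems of identities. The first non-trivial system is essentially J\'onsson's condition for congruence distributivity~\cite{Jonsson}. Each later one allows the J\'onsson identities to fail, provided that a further chain of operations controls the failure. We prove that a max-closed language of depth $k$ has optimal loss $\eps^{1/k+o(1)}$. To our knowledge, this is the first determination of the optimal exponent throughout a class of CSPs in which it takes infinitely many values.

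The proof has three parts.
\begin{enumerate}
\item We round instances that have both a maximum and an NU polymorphism with almost linear loss, while respecting a given partial assignment. This part uses nested sets of values separated by gaps, an idea taken from~\cite{BK,NU}.
\item We apply this rounding to an auxiliary instance whose solutions are polymorphisms \emph{of the input instance}. After a few constraints are deleted, the instance acquires polymorphisms that the language lacks, and its depth drops by one. Finding consistent families of maps by solving an auxiliary instance goes back to Mar\'oti's work on the decision problem~\cite{Maroti}.
\item We construct a small instance with a nearly perfect SDP solution, such that any satisfying assignment yields the identities for depth $k-1$.
\end{enumerate}
The case $k=2$ resembles {\sc Label $s$-$t$ Cut}, for which a square-root approximation ratio is known~\cite{ZCTZ}.

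\subsubsection*{Organization of the paper}

Section~\ref{sec:main} defines depth and states the classification, and Section~\ref{sec:relax} recalls the relaxations. Sections~\ref{sec:ov1} and~\ref{sec:ov2} outline the algorithm and the lower bound. The proofs are in Sections~\ref{sec:round}--\ref{sec:full2}.

\section{Preliminaries}

\subsection{CSPs}

We fix a finite linearly ordered set $D$ and write $a\vee b$ for the maximum of $a$ and $b$. A constraint language $\Gamma$ is a finite set of non-empty relations on $D$, and $r\ge2$ bounds their arities. Constants in $O$-notation may depend on $\Gamma$ and on the integer $k$ in Theorem~\ref{thm:main}.

An \emph{instance} $\I$ has finitely many variables $v$, each with a non-empty \emph{list} $A_v\subseteq D$. It has finitely many constraints $C=((v_1,\dots,v_q),R)$, where $q\le r$ and $R\subseteq A_{v_1}\times\dots\times A_{v_q}$. An assignment picks a value from each list, and it is a \emph{solution} if it satisfies every constraint. In an instance of $\CSP\Gamma$ all lists are $D$, all relations belong to $\Gamma$, and the constraints have non-negative rational weights $\omega_C$ of sum $1$. Such an instance is \emph{$\beta$-satisfiable} if some assignment satisfies constraints of total weight at least $\beta$.

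\subsection{Algebra}

An operation on $D$ is a \emph{polymorphism of $\Gamma$} if every relation of $\Gamma$ is closed under its coordinatewise action. A $q$-ary \emph{polymorphism of an instance} is a family of operations $f^v\colon A_v^q\to A_v$ that preserves every constraint, where $f^v$ acts in the coordinates occupied by $v$. We usually omit the superscript. Polymorphisms are closed under composition. A language or an instance is \emph{max-closed} if $\vee$ is a polymorphism of it. Since the order is linear, every subset of $D$ is closed under $\vee$. Hence shrinking the lists of a max-closed instance, and restricting the relations accordingly, leaves it max-closed.

An operation of arity $n+1\ge3$ is a \emph{near-unanimity} operation if it returns $a$ whenever at least $n$ of its arguments equal $a$. We use the following standard consequence~\cite{BP}. Let $P$ be a set of maps closed under such an operation, and prescribe the values of some coordinates. If any $n$ or fewer of the prescriptions can be met in $P$, then all of them can be met at once.

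Let $p,q$ be operations in the variables $x,z$. A \emph{chain from $p$ to $q$} is a sequence of operations $d_1,\dots,d_m$ in $x,y,z$, with $m\ge1$, for which there are operations $p=p_0,p_1,\dots,p_m=q$ with
\[
 \{d_j(x,x,z),\ d_j(x,z,z)\}=\{p_{j-1}(x,z),\ p_j(x,z)\}\qquad(1\le j\le m).
\]
This is an equality of sets of operations. The operations may have further arguments $\ub$, which act as parameters, and they may be families indexed by variables. The direction of each step is then the same for all parameters and variables. The \emph{traces} of the chain are the operations $d_j(x,y,x)$. Chains can be reversed and concatenated. Exchanging $x$ and $z$ in a chain gives a chain with the same traces.

A chain from $x$ to $z$ with all traces equal to $x$ is a \emph{J\'onsson chain}. Up to inserting the $p_j$ as additional terms, it is a sequence of J\'onsson terms.

\begin{theorem}[Barto~\cite{Barto}]\label{thm:barto}
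If the polymorphisms of a finite set of relations on a finite domain include a J\'onsson chain, then they include an NU operation.
\end{theorem}

\begin{lemma}\label{lem:nu}
For every $m$ there is $n\ge r$, depending only on $D$, $r$ and $m$, such that every instance whose polymorphisms include a J\'onsson chain of at most $m$ operations has an NU polymorphism of arity $n+1$.
\end{lemma}

\begin{proof}
Fix the number of steps and their directions. Only finitely many algebras on subsets of $D$ have such a chain as their list of basic operations. Let $\mathbf P$ be their product, and apply Theorem~\ref{thm:barto} to all invariant relations of $\mathbf P$ of arity at most $r$. The resulting NU operation preserves the kernels of the projections, so it acts on each factor. Each list of the instance is one of the factors, and the preimage in $\mathbf P$ of each constraint relation is invariant. So the actions on the factors form a polymorphism of the instance. There are finitely many choices of directions, and dummy arguments make all the arities equal.
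\end{proof}

\section{Main result}\label{sec:main}

\begin{definition}
A \emph{tower of height $k\ge0$} for $\Gamma$ consists of the following polymorphisms:
\begin{enumerate}
\item operations $w_1,\dots,w_{k+1}$, where $w_i$ has arity $i$ and $w_{k+1}$ does not depend on its last argument;
\item for each $1\le i\le k$, a chain $(d^i_j)_j$ with parameters $\ub=(u_1,\dots,u_{i-1})$ from $w_i(\ub,x)$ to $w_i(\ub,z)$, such that
\[
 d^i_j(\ub,x,y,x)=w_{i+1}(\ub,x,y)\quad\text{for all }j.
\]
\end{enumerate}
The \emph{depth} of $\Gamma$ is the least height of a tower, or $\infty$ if there is no tower.
\end{definition}

Setting $x=y=z$ shows that $w_{i+1}(\ub,x,x)=w_i(\ub,x)$. A tower can be made higher by adding dummy arguments. Whether a tower of a given height exists can be decided by inspecting the finitely many polymorphisms of arity at most $k+2$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a max-closed constraint language.
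\begin{enumerate}
\item If $\Gamma$ has depth at most $k$, where $k\ge1$, then $\CSP\Gamma$ has a randomized polynomial-time robust algorithm with loss
\[
 \eps^{1/k}\cdot2^{O(\sqrt{\log(1/\eps)})}.
\]
\item Assume the UGC. If $\Gamma$ has depth at least $k$, where $k\ge2$, then there is $c>0$ such that, for every sufficiently small $\eps>0$, it is NP-hard to distinguish $(1-\eps)$-satisfiable instances of $\CSP\Gamma$ from instances that are not $(1-c\eps^{1/k})$-satisfiable.
\end{enumerate}
\end{theorem}

A language of depth $0$ has a constant polymorphism, so all its instances are satisfiable. Any other language has an unsatisfiable instance. Giving that instance a suitable total weight next to a satisfiable one shows that the loss is at least $\eps$ for small $\eps$. Consequently, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the optimal loss at depth $k$ is $\eps^{1/k+o(1)}$ for all $1\le k<\infty$, and at infinite depth no polynomial loss is possible.

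We do not assume that $\Gamma$ is a core or that it contains equality. In particular, adding equality to a max-closed language does not change the optimal exponent. How equality affects the loss is a question from~\cite{BK}; the general bound in~\cite{BCGPZ} loses a factor of six in the exponent.

The next proposition shows that no single degree works for all languages with polynomial loss.

\begin{proposition}\label{prop:example}
For every $k\ge1$ there is a max-closed language of depth exactly $k$.
\end{proposition}

\begin{proof}
Order $D=\{1,\dots,k\}\times\{0,1\}$ lexicographically, and call the two coordinates the \emph{sort} and the \emph{bit}. Take all one-element unary relations. For $s<k$, also take the relation $R_s$ of all triples $(x,y,z)$ of sorts $(s,s+1,s)$ whose bits satisfy $y=0\Rightarrow x=z$. This language is max-closed, and its polymorphisms are idempotent and preserve each sort.

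Consider a tower of height $h<k$. We show that $w_i(0,\dots,0,1)=1$ on sort $i$ for all $i\le h+1$. This is clear for $i=1$. If it holds for some $i\le h$, then on sort $i$ some step satisfies $d^i_j(\bar0,0,0,1)\ne d^i_j(\bar0,0,1,1)$. Preservation of $R_i$ gives $d^i_j(\bar0,0,1,0)=1$ on sort $i+1$, which is the assertion for $i+1$. Hence $w_{h+1}$ depends on its last argument, a contradiction.

To build a tower of height $k$, we describe the output bit when the output sort is $s$. For $w_i$ it is $u_1\vee\dots\vee u_{\min(i,s)}$. The $i$th chain has three steps. With $u=u_1\vee\dots\vee u_{i-1}$ (and $u=0$ if $i=1$), their output bits are
\[
\begin{array}{c|ccc}
 & d^i_1&d^i_2&d^i_3\\\hline
 s=i& u\vee x& u\vee\operatorname{maj}(x,y,z)&u\vee z\\
 s>i& u\vee x\vee y&u\vee x\vee y\vee z&u\vee y\vee z
\end{array}
\]
and, for $s<i$, all three equal $u_1\vee\dots\vee u_s$. The output sort is that of the first argument, with two exceptions. For $d^1_2$ it is a majority operation applied to the sorts of $x,y,z$, and for $d^1_3$ it is the sort of $z$. The identities can be read from the table. Each $R_s$ is preserved because the formula for sort $s+1$ is at least the maximum of the arguments that occur in the formula for sort $s$.
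\end{proof}

\section{LP and SDP relaxations}\label{sec:relax}

The basic linear programming (LP) relaxation of an instance of $\CSP\Gamma$ chooses a probability distribution $p_v$ on $D$ for every variable. For every constraint $C=((v_1,\dots,v_q),R)$ it chooses a distribution $p_C$ on $D^q$ with marginals $p_{v_1},\dots,p_{v_q}$. It minimizes
\[
 \sum_C\omega_C\loss(C),\qquad\text{where }\loss(C)=1-p_C(R).
\]

The basic SDP relaxation asks in addition for a unit vector $\bv_0$ and vectors $\bv_{v,a}$ with $\sum_{a\in D}\bv_{v,a}=\bv_0$ for each $v$. For every constraint as above and all $i,j\le q$, the product $\bv_{v_i,a}\cdot\bv_{v_j,b}$ must equal the $p_C$-probability that coordinate $i$ is $a$ and coordinate $j$ is $b$. On a $(1-\eps)$-satisfiable instance both optima are at most $\eps$.

\begin{theorem}[Raghavendra~\cite{Rag}]\label{thm:rag}
Suppose that some instance of $\CSP\Gamma$ has SDP optimum at most $\alpha$, while each of its assignments violates weight at least $\beta$. Assuming the UGC, for every $\xi>0$ it is NP-hard to distinguish $(1-\alpha-\xi)$-satisfiable instances of $\CSP\Gamma$ from instances that are not $(1-\beta+\xi)$-satisfiable.
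\end{theorem}

\section{Overview of the proof of Theorem~\ref{thm:main}(1)}\label{sec:ov1}

\subsection{Patterns and realizations}

A \emph{tree pattern} in $\I$ is a finite instance $T$ whose variable--constraint incidence multigraph is a tree. Its variables, called \emph{nodes}, are labeled by variables of $\I$ and inherit their lists. Each of its constraints is a copy of a constraint of $\I$, with matching labels. Labels may repeat. A \emph{realization} is a solution of $T$. The set of realizations is closed under the polymorphisms of $\I$.

\begin{lemma}[\cite{JC}]\label{lem:ac}
If every tree pattern in a max-closed instance has a realization, then the instance has a solution, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
The hypothesis says that the arc consistency algorithm empties no list. When it stops, the largest remaining values form a solution, because in each constraint they form the coordinatewise maximum of the remaining tuples.
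\end{proof}

Every constraint will have a \emph{length} $\ell_C$. The length of a tree pattern is the sum of the lengths of its constraints, counted with multiplicity. The lengths are \emph{feasible} if every tree pattern of length less than $1$ has a realization.

Any lengths with $\ell_C\ge\loss(C)$ for some LP solution are feasible. Indeed, the distributions $p_C$ can be glued along a tree to give a random assignment of its nodes, and the union bound applies. This is the only property of the LP that we use.

Until the end of Section~\ref{sec:full1}, all lengths are at least some number $\eta\in(0,1/2]$, and $Q$ denotes a quantity of the form $2^{O(\sqrt{\log(1/\eta)})}$.

\subsection{The consistency notion}

Fix $n\ge r$, and let $s$ be a partial assignment. To \emph{pin} a node labeled by a variable $v$ in the domain of $s$ is to require that it take the value $s(v)$. Other nodes with the same label remain free. We call $s$ \emph{$\rho$-consistent} if every tree pattern of length at most $\rho$ with at most $n$ pinned nodes has a realization.

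\begin{theorem}\label{thm:round}
Let $\I$ be a max-closed instance with an NU polymorphism of arity $n+1$, and let $\eta\le\rho\le1$. Given a $\rho$-consistent partial assignment, one can extend it in randomized polynomial time to an assignment that violates each constraint $C$ with probability at most $Q\ell_C/\rho$.
\end{theorem}

The implied constants depend only on $D$ and $n$. It is important for our application that the given partial assignment is kept with probability one.

\subsection{Normal towers}

The algorithm maintains a tower in the following form, in which some of the identities are replaced by inequalities.

A \emph{normal tower of height $h\ge1$} on an instance consists of polymorphisms $w_i$ and $d^i_j$ of the instance, of arities $i$ and $i+2$, for $1\le i\le h$. For $\ub\in A_v^{i-1}$, let $E_v(\ub)$ be the image of $w_i(\ub,\cdot)$ on $A_v$. We require the following for all $i$, $v$ and $\ub$.
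\begin{description}
\item[(T1)] The map $w_i(\ub,\cdot)$ fixes $E_v(\ub)$ pointwise. If $i<h$, then $E_v(\ub,a)\subseteq E_v(\ub)$ for all $a\in A_v$.
\item[(T2)] The operations $d^i_j(\ub,\cdot,\cdot,\cdot)$ take their values in $E_v(\ub)$. Their restrictions to the sets $E_v(\ub)$ form a chain from $x$ to $z$.
\item[(T3)] For $a,b\in E_v(\ub)$ we have $d^i_j(\ub,a,b,a)\le w_{i+1}(\ub,a,b)$ if $i<h$, and $d^i_j(\ub,a,b,a)=a$ if $i=h$.
\end{description}

\begin{proposition}\label{prop:normal}
If $\Gamma$ has a tower of height $k\ge1$, then some polymorphisms of $\Gamma$ form a normal tower of height $k$ on every instance of $\CSP\Gamma$.
\end{proposition}

In the next proposition, constants depend only on $D$, $r$, $h$ and the number of operations in the tower.

\begin{proposition}\label{prop:peel}
Suppose that we are given a max-closed instance $\I$ with feasible lengths $\ell_C$ and a normal tower of height $h$. The following can be done in randomized polynomial time.
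\begin{enumerate}
\item If $h=1$, find an assignment that violates each $C$ with probability at most $Q\ell_C$.
\item If $h\ge2$ and $\eta\le\delta\le\delta_*$, where $\delta_*>0$ is a constant, delete some constraints and shrink the lists so that:
\begin{enumerate}
\item each $C$ is deleted with probability at most $Q\ell_C/\delta$;
\item the lengths $\ell_C+c_1\delta$ are feasible for the resulting instance, where $c_1$ is a constant;
\item the resulting instance comes with a normal tower of height $h-1$, which has at most twice as many operations.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{The algorithm}

Let $\I$ be a $(1-\eps)$-satisfiable instance of $\CSP\Gamma$, and equip it with the normal tower from Proposition~\ref{prop:normal}.

\medskip
\textbf{Step 0.}\quad Solve the LP, and let $\eta\le\eps$ be its optimum. If $\eta=0$, then every tree pattern has a realization, and we return the solution from Lemma~\ref{lem:ac}. If $\eta$ exceeds a small constant, return any assignment.

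\textbf{Step 1.}\quad Put $\ell_C=\loss(C)+\eta$, and choose a rational $\lambda\in[\eta^{1/k},2\eta^{1/k}]$.

\textbf{Step 2.}\quad For $h=k,k-1,\dots,2$, apply Proposition~\ref{prop:peel}(2) with $\delta=\lambda^{h-1}$, and pass to the new instance, lengths and tower.

\textbf{Step 3.}\quad Return the assignment given by Proposition~\ref{prop:peel}(1).
\medskip

When the height is $h$, the current lengths satisfy $\sum_C\omega_C\ell_C=O(\lambda^h)$. This holds for $h=k$ by Step~1, and for smaller $h$ by (b). So each of the $k$ applications of Proposition~\ref{prop:peel} loses expected weight $O(Q\lambda)$. The total is at most $\eta^{1/k}2^{O(\sqrt{\log(1/\eta)})}$, and this bound is increasing for small $\eta$. Theorem~\ref{thm:main}(1) therefore follows from the two propositions.

\section{Overview of the proof of Theorem~\ref{thm:main}(2)}\label{sec:ov2}

The hardness result comes from the following unconditional statement.

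\begin{proposition}\label{prop:gap}
Let $\Gamma$ be max-closed and $h\ge1$. For every integer $L\ge8$ there is an instance of $\CSP\Gamma$ with $O(L)$ equally weighted constraints and SDP optimum $O(L^{-h-1})$ that is satisfiable only if $\Gamma$ has a tower of height $h$.
\end{proposition}

If $\Gamma$ has depth at least $k$, take $h=k-1$. Then every assignment violates weight $\Omega(1/L)$. Choose $L=\Theta(\eps^{-1/k})$ so that the SDP optimum is at most $\eps/2$. Theorem~\ref{thm:rag} now gives Theorem~\ref{thm:main}(2).

To see the idea of the construction, give the $i$th argument of $w_i$ a probability of about $L^{1-i}$. The $i$th chain transfers this probability from $x$ to $z$ in about $L$ steps. The argument $y$ of each step carries the amount being moved, about $L^{-i}$, and it becomes the last argument of $w_{i+1}$. So the last argument of $w_{h+1}$ has probability about $L^{-h}$. Requiring it to be irrelevant takes a bounded number of constraints, each of weight about $1/L$ and loss about $L^{-h}$.

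This keeps the instance small only because all steps of a chain share their trace. In an SDP solution the shared trace must also have the same vectors at all steps. We achieve this with two traces per chain, used alternately, and afterwards combine them using $\vee$. The integrality gap for {\sc Horn 3-Sat} in~\cite{GZ} also uses two variables at each level.

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

\subsection{Stable variables}

For $\sigma>0$, let $H_v(\sigma)$ be the set of all $a\in A_v$ with the following property: every tree pattern of length at most $\sigma$ whose root is labeled by $v$ has a realization that sends the root to $a$. These sets shrink as $\sigma$ grows. Put $c=n|D|+1$, and call $v$ \emph{stable at $\sigma$} if $H_v(\sigma)=H_v(c\sigma)$. The next lemma holds in every instance.

\begin{lemma}\label{lem:stable}\leavevmode
\begin{enumerate}
\item Some tree pattern of length at most $|D|\sigma$ has a root labeled by $v$ whose possible values are exactly $H_v(\sigma)$. In particular, $H_v(\sigma)$ is closed under all polymorphisms.
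\item Let $T$ be a tree pattern of length at most $\sigma$ with at most $n$ marked nodes. Suppose that a marked node $t$ has a label $v$ that is stable at $\sigma$. Then every value in $H_v(\sigma)$ at $t$ extends to a realization that sends each marked node, with label $v'$ say, into $H_{v'}(\sigma)$.
\item In a geometric sequence of scales with ratio at least $c$, each variable is unstable at no more than $|D|$ scales.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take one pattern for each excluded value and identify their roots. For (2), attach the pattern from (1) at every marked node. The result has length at most $c\sigma$, so each value in $H_v(c\sigma)$ extends to it. For (3), each unstable scale accounts for the loss of a different element of $A_v$.
\end{proof}

We will need to optimize over tree patterns. Call the \emph{type} of a rooted pattern with at most $n$ marked nodes the labels of the root and the marked nodes, together with the relation that the realizations define on these nodes. There are polynomially many types. Every pattern is built from single nodes by identifying two roots and by attaching at most $r-1$ patterns to a new constraint. The type of the result is determined by the types of the parts, and lengths add. So the least length of a pattern of each type can be computed in polynomial time by Knuth's generalization of Dijkstra's algorithm~\cite{Knuth}. The sets $H_v(\sigma)$, and all the objects in the next subsection, can be read from this table.

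\subsection{One round}

Put $c'=(n+1)c$ and $c''=n^22^{|D|}c'$.

\begin{lemma}\label{lem:oneround}
Let $\I$ be as in Theorem~\ref{thm:round}, let $s$ be $\rho$-consistent, and let $\sigma=\rho/K$ with $K\ge c''$. In randomized polynomial time one can extend $s$ to a $\sigma$-consistent partial assignment that leaves each variable stable at $\sigma$ unassigned with probability at most $c''/K$.
\end{lemma}

\begin{proof}
Write $H_v=H_v(\sigma)$. These sets are non-empty by Lemma~\ref{lem:stable}(1), since $|D|\sigma\le\rho$.

For $1\le j\le n$ and $S\subseteq D$, let $m_j(v,S)$ be the least length of a tree pattern with root labeled by $v$ and at most $j$ pinned nodes, all of whose realizations send the root into $S$. It is $\infty$ if there is no such pattern. Choose $\theta\in(0,\rho/n)$ uniformly at random. An unassigned variable $v$ is \emph{ready} if it is stable at $\sigma$ and
\begin{equation}\label{eq:ready}
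 m_j(v,S)\notin(j\theta,\ j\theta+c'\sigma]\quad\text{for all $j$ and $S$}.
\end{equation}
Each pair $(j,S)$ excludes an interval of values of $\theta$ of length at most $c'\sigma$. So \eqref{eq:ready} fails with probability at most $c''/K$.

Define an instance $\K$ on the ready variables, with lists $H_v$. A \emph{block} is a tree pattern in $\I$ of length at most $\sigma$ with at most $n$ marked nodes, each of which is either pinned or labeled by a ready variable. Marked nodes of the second kind are \emph{ports}. Every block with at least one port gives a constraint of $\K$ on the labels of its ports. Its relation consists of the tuples from the lists that extend to a realization of the block. The instance $\K$ is max-closed, and any solution of $\K$ extends $s$ to a $\sigma$-consistent partial assignment. By Lemma~\ref{lem:ac}, it remains to realize an arbitrary tree pattern in $\K$.

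Root such a pattern and replace each of its constraints by a block that defines it. We obtain a tree pattern $T$ in $\I$. We call all nodes of the original pattern ports, and restrict them to their sets $H_v$. If the pins are ignored, the realizations of $T$ are closed under the NU polymorphism. It is therefore enough to realize $T$ after all but at most $n$ pins have been dropped. For a port $t$, let $S_t$ be the set of values at $t$ that extend to the part of $T$ below $t$.

\begin{claim}
Let $t$ be a port with label $v$ and with $j$ pins below it. If $j=0$, then $S_t=H_v$. If $j\ge1$, then $m_j(v,S_t)\le j\theta$.
\end{claim}

We use induction from the leaves. Consider a block directly below $t$ with no pin in it or below it. By Lemma~\ref{lem:stable}(2) and the induction hypothesis, it excludes no value of $H_v$ at $t$. This proves the case $j=0$.

For $j\ge1$, keep only the other blocks directly below $t$; there are at most $n$ of them. Let $t'\ne t$ be a port of one of these blocks, with $j'$ pins below it. Replace the part of $T$ below $t'$ by a pattern that forces $t'$ into $S_{t'}$. If $j'=0$, use the pattern from Lemma~\ref{lem:stable}(1). If $j'\ge1$, use a pattern of length at most $j'\theta$ with at most $j'$ pins, which exists by induction. Finally, attach the pattern for $H_v$ at $t$. The result has at most $j$ pins and forces $t$ into $S_t$. Its length is at most
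\[
 j\theta+n(\sigma+n|D|\sigma)+|D|\sigma\le j\theta+c'\sigma.
\]
By \eqref{eq:ready}, $m_j(v,S_t)\le j\theta$. This proves the claim.

If $S_t$ were empty at the root, we would have $j\ge1$ and $m_j(v,\emptyset)\le n\theta<\rho$. This contradicts the $\rho$-consistency of $s$.
\end{proof}

\subsection{Finishing the proof}

Let $K=c''2^{\lceil\sqrt{\log_2(1/\eta)}\rceil}$ and $N=\lfloor\log_K(\rho/\eta)\rfloor$, so that $N\le\sqrt{\log_2(1/\eta)}$. Apply Lemma~\ref{lem:oneround} $N$ times, and then give arbitrary values to the remaining variables.

After round $i$ the partial assignment is $\rho K^{-i}$-consistent. Stability does not depend on the partial assignment, so by Lemma~\ref{lem:stable}(3) each variable is stable in all rounds outside a fixed set of at most $|D|$ rounds. Hence it is unassigned after round $i$ with probability at most $(c''/K)^{i-|D|}$.

Let $C$ be a constraint. We may assume that $\ell_C\le\rho$. Put $i=\lfloor\log_K(\rho/\ell_C)\rfloor\le N$. Since $n\ge r$ and $\ell_C\le\rho K^{-i}$, consistency implies that $C$ is satisfied if all its variables are assigned by the end of round $i$. So $C$ is violated with probability at most
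\[
 r(c''/K)^{i-|D|}\le r(c'')^NK^{|D|+1}\cdot\frac{\ell_C}{\rho}
 =2^{O(\sqrt{\log(1/\eta)})}\cdot\frac{\ell_C}{\rho}.
\]
This proves Theorem~\ref{thm:round}.

\section{Full proof of Theorem~\ref{thm:main}(1)}\label{sec:full1}

\subsection{Proof of Proposition~\ref{prop:normal}}

Say that $w_i$ and the $d^i_j$ have \emph{level} $i$. For $\ub\in D^{i-1}$ write $\pi_{\ub}=w_i(\ub,\cdot)$. Call level $i$ \emph{clean} if every operation $f$ of the tower of level at least $i$ satisfies
\[
 \pi_{\ub}\bigl(f(\ub,y_1,y_2,\dots)\bigr)=f(\ub,y_1,y_2,\dots)
 =f\bigl(\ub,\pi_{\ub}(y_1),\pi_{\ub}(y_2),\dots\bigr).
\]
Taking $f=w_i$ shows that $\pi_{\ub}\circ\pi_{\ub}=\pi_{\ub}$. It follows that $f$ is also unchanged when $\pi_{\ub}$ is applied to only some of the $y_j$.

If levels $1,\dots,k$ are clean, then (T1)--(T3) hold. For the last part of (T3), use $w_{k+1}(\ub,a,b)=w_{k+1}(\ub,a,a)=w_k(\ub,a)$. So it suffices to make level $i$ clean when the lower levels are clean already.

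Choose $q\ge1$ with $\pi_{\ub}^{2q}=\pi_{\ub}^q$ for all $\ub\in D^{i-1}$. Replace every operation $f$ of level at least $i$ by
\[
 \pi_{\ub}^{2q-1}\Bigl(f\bigl(\ub,\pi_{\ub}^q(y_1),\pi_{\ub}^q(y_2),\dots\bigr)\Bigr).
\]
These are polymorphisms, and they satisfy the same tower identities among themselves as before. The new map $w_i(\ub,\cdot)$ is $\pi_{\ub}^q$, so level $i$ is now clean.

If $i\ge2$, we must also adjust the chain of level $i-1$, whose traces have to be the new $w_i$. We suppress its parameters. Let $(d_j)$ and $(d'_l)$ be chains from $w_{i-1}(x)$ to $w_{i-1}(z)$ with traces $t$ and $t'$, where $(d_j)$ is the chain in the tower. For fixed $j$, the operations
\[
 d_j\bigl(x,\ d'_l(x,y,z),\ z\bigr),\qquad l=1,2,\dots,
\]
form a chain from $d_j(x,x,z)$ to $d_j(x,z,z)$, because level $i-1$ is clean. Its traces are $t(x,t'(x,y))$. Concatenating over $j$, with reversals where needed, gives a chain from $w_{i-1}(x)$ to $w_{i-1}(z)$ with these traces. After $q-1$ such substitutions the traces are the $q$th iterate of $t(x,\cdot)$, as required.

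The lower levels stay clean. Indeed, for $i'<i$, every changed operation is a composition of old operations of level at least $i'$, all with the same first $i'-1$ arguments. \qed

\subsection{The top layer}

We turn to Proposition~\ref{prop:peel}. The \emph{top layer} $\Lay(\I)$ is the following instance. Its variables are the pairs $(v,\ub)$ with $\ub\in A_v^{h-1}$, and the list of $(v,\ub)$ is $E_v(\ub)$. Let $C=((v_1,\dots,v_q),R)$ be a constraint of $\I$. For every sequence of $h-1$ tuples from $R$, the top layer has a copy of $C$ on the variables $(v_1,\ub_1),\dots,(v_q,\ub_q)$, where $\ub_j$ lists the $j$th coordinates of these tuples. The copy has length $\ell_C$, and its relation is $R$ restricted to the lists.

Thus a solution of $\Lay(\I)$ is the same as a polymorphism $g$ of $\I$ of arity $h-1$ with $g^v(\ub)\in E_v(\ub)$. Each constraint has at most $|D|^{r(h-1)}$ copies.

The top layer is max-closed. By (T2) and (T3), the operations $d^h_j(\ub,\cdot,\cdot,\cdot)$ form a J\'onsson chain of its polymorphisms. By Lemma~\ref{lem:nu} it has an NU polymorphism of arity $n+1$, where $n$ is a constant. We use this $n$ from now on. Theorem~\ref{thm:round} applies to $\Lay(\I)$, and it continues to apply after constraints are deleted.

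If $h=1$, then $\Lay(\I)$ is $\I$ with its lists reduced to the images of $w_1$. Applying $w_1$ to realizations shows that the lengths are still feasible. So the empty assignment is $\frac12$-consistent, and Theorem~\ref{thm:round} proves Proposition~\ref{prop:peel}(1).

\subsection{Creating a new polymorphism}

Let $h\ge2$. Put $\delta_i=c^i\delta$ for $0\le i\le|D|$, and choose $\delta_*$ so that $|D|\delta_{|D|}<1$. The sets $H_v(\cdot)$ and stability will always refer to $\I$, before any deletion. By feasibility and Lemma~\ref{lem:stable}(1), all the sets $H_v(\delta_i)$ are non-empty.

\begin{lemma}\label{lem:create}
In randomized polynomial time one can delete constraints, each $C$ with probability at most $Q\ell_C/\delta$, and find sets $B_v$ and a polymorphism $g$ of the remaining instance with the following properties. Each $B_v$ satisfies $H_v(\delta_{|D|})\subseteq B_v\subseteq A_v$ and is closed under the operations of the tower, and
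\begin{equation}\label{eq:g}
 g^v(\ub)=\max\bigl(E_v(\ub)\cap B_v\bigr)\quad\text{for all }\ub\in B_v^{h-1}.
\end{equation}
\end{lemma}

The difficulty is that rounding can produce values outside the sets $H_v$. Adding them to $B_v$ changes the right-hand side of \eqref{eq:g}, so we have to round again. We round at increasing scales and keep all completed variables fixed, and the process then ends after $|D|+1$ stages.

\begin{proof}
In stage $i=0,\dots,|D|$ we construct an instance $\I_i$ and a polymorphism $g_i$ of it. We start with $\I_{-1}=\I$; in stage $0$, ignore all references to $g_{-1}$. A variable is \emph{settled} in the first stage $i$ such that it is stable at $\delta_i$. By Lemma~\ref{lem:stable}(3), every variable is settled in some stage. We maintain that $g_i$ satisfies \eqref{eq:g} at all variables settled so far.

For a variable $v$ settled in stage $i$, let $B_v$ be the closure of $H_v(\delta_i)$ under $g_{i-1}$ and the operations of the tower. This set never changes afterwards. If $v$ was settled earlier, then $B_v$ also contains $H_v(\delta_i)$, and it is closed under $g_{i-1}$ by \eqref{eq:g}. Define a partial assignment $s$ of $\Lay(\I_{i-1})$ by
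\[
 s(v,\ub)=\max\bigl(E_v(\ub)\cap B_v\bigr)\qquad(v\text{ settled},\ \ub\in B_v^{h-1}).
\]
The intersection is non-empty because $B_v$ is closed under $w_h$.

We show that $s$ is $\delta_i$-consistent. Take a tree pattern in $\Lay(\I_{i-1})$ of length at most $\delta_i$ with at most $n$ pinned nodes. The first components of the labels give a tree pattern $T$ in $\I_{i-1}$. The second components give $h-1$ realizations $\bar\varphi=(\varphi_1,\dots,\varphi_{h-1})$ of $T$. Let $P$ be the set of realizations of $T$ that send every pinned node into the set $B_v$ of its label. Then $P$ contains all the $\varphi_j$, and it is closed under $g_{i-1}$ and the operations of the tower.

For every $\psi\in P$, the map $w_h(\bar\varphi,\psi)$ realizes the pattern in the top layer with its pins ignored. At each pinned node its value lies in $E_v(\ub)\cap B_v$, so it is at most the prescribed value. If there are no pins, we are done. Otherwise, by taking a maximum, it suffices to attain the prescribed value at each pinned node $t$ separately. Let $t$ have label $(v,\ub)$. By (T1) we only need some $\psi\in P$ with $\psi(t)=s(v,\ub)$. There are two cases.
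\begin{itemize}
\item If $v$ was settled in an earlier stage, take $\psi=g_{i-1}(\bar\varphi)$.
\item If $v$ is settled in stage $i$, then the set $\{\psi(t):\psi\in P\}$ contains $H_v(\delta_i)$, by Lemma~\ref{lem:stable}(2). It is closed under $g_{i-1}$ and the tower, so it equals $B_v$, which contains $s(v,\ub)$.
\end{itemize}

Now extend $s$ to an assignment $g_i$ of $\Lay(\I_{i-1})$ by Theorem~\ref{thm:round}. Obtain $\I_i$ by deleting every constraint that has a violated copy. Then $g_i$ is a polymorphism of $\I_i$, and it satisfies \eqref{eq:g} at all settled variables.

Take $g=g_{|D|}$. The numbers of stages and of copies are bounded, and $\delta_i\ge\delta$, so the bound on the deletion probability follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:peel}(2)}

Apply Lemma~\ref{lem:create}, and shrink the lists to the sets $B_v$. Call the result $\I'$. The operations of the tower and $g$ restrict to polymorphisms of $\I'$. Property (a) is part of the lemma.

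For (b), let $c_1=r|D|c^{|D|}$. Consider a tree pattern in $\I'$ that has at least one constraint and has length less than $1$ for the lengths $\ell_C+c_1\delta$. View it as a pattern in $\I$, and attach at each node the pattern for $H_v(\delta_{|D|})$ from Lemma~\ref{lem:stable}(1). This adds at most $c_1\delta$ per constraint, so the result has length less than $1$ for the original lengths. It has a realization, and this realization sends the original nodes into the sets $B_v$.

For (c), keep the operations of levels below $h-1$. Fix $v$ and $\ub\in B_v^{h-2}$, and put
\[
 F=E_v(\ub)\cap B_v,\qquad \gamma(a)=g(\ub,a),\qquad d_j=d^{h-1}_j(\ub,\cdot,\cdot,\cdot).
\]
By \eqref{eq:g} and (T1), $\gamma$ maps $F$ into $F$. By \eqref{eq:g} and (T3),
\begin{equation}\label{eq:dom}
 d_j(a,b,a)\le w_h(\ub,a,b)\le\gamma(a)\qquad(a,b\in F).
\end{equation}
Taking $b=a$ gives $a\le\gamma(a)$. So $\gamma^{|D|}$ retracts $F$ onto the set $F'$ of fixed points of $\gamma$ in $F$. Define
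\[
 w'_{h-1}(\ub,x)=\gamma^{|D|}\bigl(w_{h-1}(\ub,x)\bigr).
\]
As the new chain of level $h-1$, take the operations $w'_{h-1}(\ub,\,x\vee d_j(x,y,z))$ for all $j$, followed by the operations $w'_{h-1}(\ub,\,z\vee d_j(x,y,z))$ for all $j$. As $v$ and $\ub$ vary, all these operations are compositions of polymorphisms of $\I'$.

The map $w'_{h-1}(\ub,\cdot)$ is a retraction onto $F'\subseteq F$, which gives (T1). On $F'$, the first half of the new chain leads from $x$ to $x\vee z$, and the second half from $x\vee z$ to $z$. This gives (T2). For $a,b\in F'$, inequality \eqref{eq:dom} says that $d_j(a,b,a)\le a$, so all the new traces equal $a$. This is (T3) at the new top level. At level $h-2$, condition (T3) survives because $w'_{h-1}\ge w_{h-1}$. So we have a normal tower of height $h-1$.

This proves Proposition~\ref{prop:peel}, and with it Theorem~\ref{thm:main}(1).

\section{Full proof of Theorem~\ref{thm:main}(2)}\label{sec:full2}

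It remains to prove Proposition~\ref{prop:gap}.

\subsection{A path of vectors}

Call $\bp$ a \emph{part} of a vector $\bb$ if $\bp\cdot\bb=\|\bp\|^2$, that is, if $\bp$ and $\bb-\bp$ are orthogonal. Let $\bp$ and $\be$ be parts of $\bb$. We say that $\bp$ and $\bp+\ba$ are joined by an \emph{$\be$-step} if
\begin{equation}\label{eq:step}
 \|\ba\|^2=\ba\cdot\bb=\ba\cdot\be,\qquad \ba\cdot\bp=0,\qquad(\bp+\ba)\cdot\be=\|\be\|^2.
\end{equation}
In this case $\bp+\ba$ is a part of $\bb$. Expanding the inner products shows that the four vectors
\begin{equation}\label{eq:four}
 \bb-\bp-\ba,\qquad\bp+\ba-\be,\qquad\be-\ba,\qquad\ba
\end{equation}
are pairwise orthogonal. Their sum is $\bb$.

\begin{lemma}\label{lem:path}
Let $\bb\ne0$ be a vector in a five-dimensional Euclidean space, and let $L\ge8$. There are parts $\be_1,\be_2$ of $\bb$, both of squared norm $4\|\bb\|^2/(L+8)$, such that $0$ is connected to $\bb$ by $L+4$ steps. Each step is an $\be_1$-step or an $\be_2$-step, taken in either direction.
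\end{lemma}

\begin{proof}
Scale so that $\|\bb\|^2=L+8$. Write $\bb=\bc+\be_1+\be_2$ with orthogonal summands of squared norms $L$, $4$ and $4$. Let $W$ be the plane orthogonal to the three summands.

Begin with the steps from $0$ to $\be_1$ and from $\be_1$ to $\be_1+\be_2$. Choose $\by\in W$ with $\|\by\|^2=3/4$, and put $\bp_0=\be_1+\frac34\be_2-\by$. This is a part of $\bb$, and it is joined to $\be_1+\be_2$ by an $\be_2$-step with $\ba=\frac14\be_2+\by$.

We construct parts $\bp_j$ for $j\le L$ such that
\[
 \bp_j\cdot\bc=j,\qquad\{\bp_j\cdot\be_1,\ \bp_j\cdot\be_2\}=\{4,3\}.
\]
Let $j<L$ and $\theta=j/L$. By symmetry assume that $\bp_j\cdot\be_1=4$. Then $\bp_j=\theta\bc+\be_1+\frac34\be_2+\bz$ with $\bz\in W$. Since $\|\bp_j\|^2=\bp_j\cdot\bb=j+7$, we get
\[
 \|\bz\|^2=\theta(L-j)+\tfrac34\ge\theta+\tfrac34.
\]
Consider a vector
\[
 \ba=\tfrac1L\bc-\tfrac14\be_1+\tfrac14\be_2+\by,\qquad\by\in W,\quad\|\by\|^2=\tfrac12-\tfrac1L\ge\tfrac38.
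\]
Its inner products with $\bc,\be_1,\be_2$ are $1,-1,1$, and $\|\ba\|^2=1$. Moreover, $\ba\cdot\bp_j=\theta-\frac14+\by\cdot\bz$. The inequality
\[
 (\theta-\tfrac14)^2\le\tfrac38(\theta+\tfrac34)
\]
holds at $\theta=0$ and $\theta=1$, hence on $[0,1]$ by convexity. So we can rotate $\by$ in $W$ to make $\ba\cdot\bp_j=0$. Then \eqref{eq:step} holds with $\be=\be_2$, and $\bp_{j+1}=\bp_j+\ba$ has the required inner products.

Finally, suppose by symmetry that $\bp_L\cdot\be_2=3$. Then $\ba=\bb-\bp_L$ satisfies \eqref{eq:step} with $\bp=\bp_L$ and $\be=\be_2$, so one more step reaches $\bb$.
\end{proof}

\subsection{The instance}

A \emph{frame} is a finite sequence of pairwise orthogonal vectors, possibly zero, with sum $\bv_0$. Frames are the objects used in~\cite{BGS} to characterize the power of the basic SDP. A frame $\Phi=(\mathbf f_1,\dots,\mathbf f_q)$ and values $a_1,\dots,a_q\in D$ determine the family of vectors
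\[
 \Phi[a_1,\dots,a_q]=\Bigl(\ \sum_{j:\,a_j=a}\mathbf f_j\Bigr)_{a\in D}.
\]
Such families will be the variables of our instance. Equal families are the same variable, even if they come from different frames.

For every word $\mu$ over $\{1,2\}$ of length at most $h$ we define a frame $\Phi_\mu=(\bar\bc_\mu,\bb_\mu)$ with $|\mu|+1$ vectors. For the empty word it is $(\bv_0)$. If $|\mu|<h$, apply Lemma~\ref{lem:path} to $\bb_\mu$ in the space spanned by $\bb_\mu$ and four new dimensions. For $j=1,2$ put
\[
 \Phi_{\mu j}=(\bar\bc_\mu,\ \bb_\mu-\be_j,\ \be_j).
\]
For each step of the path, we also form the frame that consists of $\bar\bc_\mu$ followed by the four vectors \eqref{eq:four}. In total there are $\Theta(L)$ frames, each of bounded size.

For each of these frames $\Phi$, say with $q$ vectors, each $l$-ary relation $R\in\Gamma$ and all tuples $t^1,\dots,t^q\in R$, we include the constraint
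\[
 \bigl((\Phi[t^1_1,\dots,t^q_1],\ \dots,\ \Phi[t^1_l,\dots,t^q_l]),\ R\bigr).
\]
For the $2^h$ frames $\Phi_\nu$ with $|\nu|=h$, we also include these constraints when the last tuple $t^q$ is an arbitrary element of $D^l$. All $\Theta(L)$ constraints, counted with repetitions, get the same weight.

Assign to each variable its own family of vectors. For the constraint above, let $p_C$ choose $t^j$ with probability $\|\mathbf f_j\|^2$. By orthogonality this is a feasible SDP solution. Only the $O(1)$ constraints with $t^q\notin R$ have positive loss, and that loss is $\|\bb_\nu\|^2=(4/(L+8))^h$. So the SDP optimum is $O(L^{-h-1})$.

\subsection{From a solution to a tower}

Let $s$ be a solution, and put $f_\Phi(a_1,\dots,a_q)=s(\Phi[a_1,\dots,a_q])$. For each of our frames, $f_\Phi$ is a polymorphism of $\Gamma$. The same is true for frames obtained from them by merging vectors, since replacing several vectors by their sum amounts to identifying the corresponding arguments. Write $f_\mu$ for $f_{\Phi_\mu}$. The additional constraints give the following property.
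\begin{itemize}
\item[$(*)$] If $|\nu|=h$, then substituting polymorphisms for the first $h$ arguments of $f_\nu$ and an arbitrary operation for the last argument gives a polymorphism.
\end{itemize}

Write $\hat u_i=u_1\vee\dots\vee u_i$. For $|\mu|=i-1\le h$, put
\[
 F_\mu(u_1,\dots,u_i)=f_\mu(\hat u_1,\dots,\hat u_i).
\]
For $|\nu|=h$, $a\in D$ and $1\le i\le h$, put
\[
 G^i_{\nu,a}(u_1,\dots,u_i)=f_\nu(\hat u_1,\dots,\hat u_i,\hat u_i,\dots,\hat u_i,a).
\]
For $1\le i\le h+1$, let $w_i(u_1,\dots,u_i)$ be the maximum of $G^j_{\nu,a}(u_1,\dots,u_j)$ over all $\nu$, all $a$ and all $j\le\min(i,h)$. By $(*)$ the $w_i$ are polymorphisms, and $w_{h+1}$ does not depend on its last argument. We also have
\begin{equation}\label{eq:Fw}
 F_\mu\le w_{|\mu|+1}.
\end{equation}
Indeed, let $\nu$ be a word of length $h$ that extends $\mu$, and let $i=|\mu|+1$. By merging vectors, each value of $F_\mu$ is the corresponding value of $G^{\min(i,h)}_{\nu,a}$ for $a=\hat u_i$.

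Fix $i\le h$. We construct the $i$th chain, suppressing the parameters $u_1,\dots,u_{i-1}$. Write $w(x)=w_i(\ub,x)$ and $t(x,y)=w_{i+1}(\ub,x,y)$. The definitions give
\[
 t(x,x)=w(x)\le t(x,y).
\]
Call a chain of polymorphisms \emph{good} if all its traces equal $t$. We need a good chain from $w(x)$ to $w(z)$.

Call a polymorphism $\alpha(x,z)$ \emph{admissible} if $\alpha(x,z)\ge t(x,z)$ and $\alpha(x,x)=w(x)$. For operations $p,q$ in $x,z$, write $p\sim q$ if, for every admissible $\alpha$, there is a good chain from $\alpha\vee p$ to $\alpha\vee q$. This relation is symmetric and transitive. For every polymorphism $d$ we have
\begin{equation}\label{eq:sim}
 d(x,y,x)\le t(x,y)\quad\Longrightarrow\quad d(x,x,z)\sim d(x,z,z),
\end{equation}
because the single operation $\alpha(x,z)\vee t(x,y)\vee d(x,y,z)$ is then a suitable good chain.

\begin{lemma}\label{lem:transfer}
Let $|\nu|=h$, let $a\in D$, and let $\mu$ be the prefix of $\nu$ of length $i-1$. Then $F_\mu(x)\sim G^i_{\nu,a}(z)$.
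\end{lemma}

\begin{proof}
Let $U=(\hat u_1,\dots,\hat u_{i-1})$, let $X=u_1\vee\dots\vee u_{i-1}\vee x$, and let $Z=X\vee z$. For a part $\bp$ on the path from $0$ to $\bb_\mu$, put
\[
 P_{\bp}(x,z)=f_{(\bar\bc_\mu,\ \bb_\mu-\bp,\ \bp)}(U,X,Z).
\]
At the two ends of the path this is $F_\mu(x)$ and $F_\mu(x\vee z)$. Consider an $\be_j$-step between $\bp$ and $\bp+\ba$, with frame $\Phi$, and define
\[
 d(x,y,z)=f_\Phi(U,\ X,\ Z,\ Z\vee y,\ X\vee y).
\]
Comparing with \eqref{eq:four}, we find $d(x,x,z)=P_{\bp}$ and $d(x,z,z)=P_{\bp+\ba}$. If $z=x$, the first two vectors in \eqref{eq:four} receive the value $X$. The last two, whose sum is $\be_j$, receive $X\vee y$. So
\[
 d(x,y,x)=F_{\mu j}(x,y)\le t(x,y)
\]
by \eqref{eq:Fw}. Applying \eqref{eq:sim} along the path gives $F_\mu(x)\sim F_\mu(x\vee z)$. The operations $d(z,y,x)$ give $F_\mu(z)\sim F_\mu(x\vee z)$ in the same way. Hence $F_\mu(x)\sim F_\mu(z)$.

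Next, define
\[
 d(x,y,z)=\begin{cases}G^i_{\nu,a}(z)&\text{if }y=z,\\ F_\mu(z)&\text{if }y\ne z.\end{cases}
\]
Both cases are values of $f_\nu$ with the same first $h$ arguments, so $d$ is a polymorphism by $(*)$. Its trace is at most $w(x)$, so \eqref{eq:sim} applies. We have $d(x,z,z)=G^i_{\nu,a}(z)$. The operation $d(x,x,z)$ can differ from $F_\mu(z)$ only when $x=z$, and there both are at most $w(x)$. So $\alpha\vee d(x,x,z)=\alpha\vee F_\mu(z)$ for every admissible $\alpha$. Therefore $F_\mu(z)\sim G^i_{\nu,a}(z)$.
\end{proof}

Every admissible $\alpha$ satisfies $\alpha\ge w(x)\ge F_\mu(x)$. So Lemma~\ref{lem:transfer} gives a good chain from $\alpha$ to $\alpha\vee G^i_{\nu,a}(z)$, and the latter operation is admissible again.

The single operation $t(x,y)$ is a good chain from $w(x)$ to the admissible operation $t(x,z)$. Starting there, add the operations $G^i_{\nu,a}(z)$ one at a time. The other terms in the definition of $w(z)$ depend only on the parameters and are at most $w(x)$. So we arrive at the admissible operation $t(x,z)\vee w(z)$. Applying \eqref{eq:sim} to $d(x,y,z)=t(z,y)$ gives $w(z)\sim t(z,x)$. We have thus found a good chain from $w(x)$ to
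\[
 t(x,z)\vee t(z,x).
\]
This operation is symmetric in $x$ and $z$. Exchanging $x$ and $z$ gives a good chain from $w(z)$ to the same operation, and the two chains together connect $w(x)$ to $w(z)$.

Hence $\Gamma$ has a tower of height $h$. This proves Proposition~\ref{prop:gap} and Theorem~\ref{thm:main}(2).

\section{Conclusion}

For a max-closed language, the optimal exponent of the loss is the reciprocal of the depth. The basic LP attains this exponent, and the basic SDP does no better. Our upper and lower bounds differ by a factor $2^{O(\sqrt{\log(1/\eps)})}$, which comes entirely from Theorem~\ref{thm:round}. A constant in that theorem would give loss $O(\eps^{1/k})$ at every depth $k$.

We have not classified languages that are not max-closed. The algorithm relies on the sets $E_v(\ub)$ being closed under $\vee$, and this can fail for a general semilattice operation. Depth also does not detect the effects that require semidefinite programming: {\sc 2-Sat} has depth $1$ and loss $\Theta(\sqrt\eps)$. We nevertheless conjecture that, for every finite language with polynomial loss and some unsatisfiable instance, the optimal loss is $\eps^{1/k+o(1)}$ for an integer $k$.

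\end{document}
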